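# Tight approximation ratios for duo-preservation string mapping over small alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *maximum duo-preservation string mapping* (Max-Duo) problem is the maximization counterpart of the *minimum common string partition* (MCSP) problem. Its applications involve small alphabets, for which only constant-factor approximations have been published. We give a $(1+\epsilon)$-approximation running in time $O(n)+2^{\sigma^{O(1/\epsilon)}}$ for length-$n$ strings over $\sigma$ letters. We then determine the best ratio achievable in polynomial time, up to a constant factor in its excess over $1$. For binary strings it is $1+\Theta(1/\log n)$, unless P $=$ NP. For $3\le\sigma\le\log n$ it is $1+\Theta(\log\sigma/\log\log n)$, assuming the Exponential Time Hypothesis. The same hypothesis shows that the doubly exponential dependence on $1/\epsilon$ is necessary. We also estimate the optimum within $1+\epsilon$ in one pass using $\sigma^{O(1/\epsilon)}\log n$ bits, and prove unconditionally that $\sigma^{\Omega(1/\epsilon)}$ bits are needed.

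**Keywords:** approximation scheme, duo-preservation string mapping, string partition, hardness of approximation, streaming

## 1 Introduction

Let $A$ and $B$ be strings of length $n$ over an alphabet of size $\sigma\ge2$, with every letter occurring equally often in both. A *common partition* cuts the two strings into the same multiset of blocks. The MCSP problem asks for a common partition with the fewest blocks. It is APX-hard [GKZ05], and NP-hard even for binary strings [JZZ12]. Cormode and Muthukrishnan [CM07] gave an $O(\log n\log^*n)$-approximation.

A *duo* is a pair of consecutive letters, and a common partition *preserves* the duos that lie inside its blocks. The Max-Duo problem, introduced by Chen *et al.* [CCS14], asks to preserve as many duos of $A$ as possible. We denote its optimum by $\mathrm{OPT}$. The optimum of MCSP is then $n-\mathrm{OPT}$.

Boria *et al.* [BKL14] proved that Max-Duo is APX-hard and gave a $4$-approximation. The ratio was lowered to $3.5$ [BCC16], to $3.25$ [Bru16], and to $35/12$ by the local search of Xu, Chen, Luo and Lin [XCLL17]. Dudek, Gawrychowski and Ostropolski-Nalewaja [DGO17] obtained $2+\epsilon$.

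These problems are motivated by sequence comparison and text compression. DNA, protein sequences and text all have alphabets of constant size, whereas the APX-hardness proofs use $\Theta(n)$ letters. Brubach [Bru18] used small alphabets to save time and space, obtaining a linear-time $8/3$-approximation and a streaming $4$-approximation. To our knowledge, it has been open whether Max-Duo over a fixed alphabet is APX-hard or admits an approximation scheme.

We show that it admits a linear-time approximation scheme, and we find how fast the ratio can tend to $1$ in polynomial time. The answer for two letters differs from the answer for three or more. Below, ETH is the Exponential Time Hypothesis [IP01], which implies that 3-SAT on $v$ variables cannot be decided in time $2^{o(v)}$.

| Alphabet size | Best polynomial-time ratio | Assumption for the lower bound |
|---|---|---|
| $\sigma=2$ | $1+\Theta(1/\log n)$ | P $\ne$ NP |
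| $3\le\sigma\le\log n$ | $1+\Theta(\log\sigma/\log\log n)$ | ETH |

The hard instances in the second row have a very small optimum. For every alphabet we also achieve the ratio $1+O(\log\sigma/\log\mathrm{OPT})$. More precisely, for fixed $L\ge 2$ the ratio is $L/(L-1)+o(1)$ whenever $\sigma^L=o(\mathrm{OPT})$. The same algorithm solves MCSP within an additive error of $O(n\log\sigma/\log n)$, which is optimal up to a constant factor for every fixed alphabet unless P $=$ NP. We do not improve the worst-case constant for unrestricted alphabets.

The algorithms combine the shifting technique [HM85] with configuration programs, as used for bin packing [FL81]. They rely on the fact that a small alphabet has few short words, which Cygan *et al.* [CKM21] used in a subexponential exact algorithm for MCSP. The lower bounds rest on an encoding that preserves the MCSP optimum exactly. The streaming lower bound also follows the cycle-counting approach of Verbin and Yu [VY11].

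Section 2 introduces packings and windows. Section 3 describes two algorithms, and Section 4 analyzes their ratios. Section 5 proves the matching lower bounds, and Section 6 concludes.

## 2 Preliminaries

Logarithms are to base $2$, the letters are $0,\dots,\sigma-1$, and running times refer to a word RAM.

A *packing* is a collection of pairs of equal substrings, one from $A$ and one from $B$, such that the substrings taken from each string are pairwise disjoint. A pair of length $j$ preserves $j-1$ duos. The *value* of a packing is the total number of duos it preserves. The letters left uncovered in $A$ and in $B$ form the same multiset, so every packing extends by single letters to a common partition of the same value. Hence $\mathrm{OPT}$ is the maximum value of a packing.

For an integer $W\ge1$ and an *offset* $s\in\{0,\dots,W-1\}$, cut both strings after every position congruent to $s$ modulo $W$. The resulting pieces are the *windows*, and each has length at most $W$. A packing *respects* $s$ if each of its substrings lies inside a window.

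**Lemma 2.1.** *Let $W\ge1$ and $L\ge2$.*

1. *Some offset is respected by a packing of value at least $(1-2/W)\,\mathrm{OPT}$.*
2. *Some offset is respected by a packing of value at least $(1-1/L-2/W)\,\mathrm{OPT}$ whose pairs all have length at most $L$.*

*Proof.* Splitting a pair at a preserved duo lowers the value by one. For a uniformly random offset, a preserved duo is cut in $A$ with probability $1/W$, and its image is cut in $B$ with probability $1/W$. Splitting an optimal packing at all such duos proves the first item.

For the second item, first split each pair of length $j$ into pairs of length at most $L$. This costs $\lfloor (j-1)/L\rfloor$, hence at most $\mathrm{OPT}/L$ in total. Then apply the same argument. ∎

We also use the theorem of Lenstra and Kannan [Len83, Kan87]: an integer linear program with $p$ variables can be solved in time $p^{O(p)}$ times a polynomial in its encoding length.

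## 3 Two window algorithms

### 3.1 The algorithm $\mathcal{IP}$

The algorithm takes a window length $W$. For an offset $s$ and a word $u$, let $N^A_s(u)$ and $N^B_s(u)$ be the numbers of windows of $A$ and of $B$ that spell $u$.

A *pattern* is a word of length at most $W$ together with a partition of it into blocks. There are at most $\sum_{j\le W}\sigma^j2^{j-1}\le(2\sigma)^W$ patterns. For a pattern $\pi$, let $\mathrm{val}(\pi)$ be the number of duos inside its blocks, and let $\pi(w)$ be the number of its blocks equal to $w$.

For each offset, the algorithm solves the following program in nonnegative integers $x^A_\pi,x^B_\pi$:

$$
\begin{aligned}
\text{maximize}\quad&\sum_\pi \mathrm{val}(\pi)\,x^A_\pi\\
\text{subject to}\quad&\sum_{\pi\text{ spells }u}x^X_\pi=N^X_s(u)&&(X\in\{A,B\},\ 1\le|u|\le W),\\
&\sum_\pi\pi(w)\,x^A_\pi=\sum_\pi\pi(w)\,x^B_\pi&&(2\le|w|\le W).
\end{aligned}\tag{1}
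$$

For the best offset, it cuts $x^X_\pi$ windows of $X$ according to each pattern $\pi$. It then pairs up equal blocks of length at least two and returns this packing.

**Theorem 3.1.** *The algorithm $\mathcal{IP}$ runs in time $O(n)+2^{\sigma^{O(W)}}$.*

*Proof.* If $\sigma^W>n$, every polynomial in $n$ is absorbed by the second term. Otherwise a string of $W$ letters fits in a machine word, and its code can be updated in constant time as it slides along the input. Each length-$W$ substring is a window for exactly one offset, and there are $O(W)$ shorter windows over all offsets. So one scan computes all the counts.

Each of the $W$ programs has $\sigma^{O(W)}$ variables and constraints. Together they are solved in time $2^{\sigma^{O(W)}}(\log n)^{O(1)}$. By the inequality $ab\le a^2+b^2$, this is $2^{\sigma^{O(W)}}+O(n)$.

A second scan cuts the windows and puts equal blocks into common buckets, which yields the packing. ∎

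### 3.2 The algorithm $\mathcal{LP}$

The second algorithm runs in polynomial time for every alphabet. It tries all $1\le W\le n$, all $2\le L\le n$, and all offsets.

Let $S_L$ be the set of words of length between $2$ and $L$ that occur in both strings. An interval of positions of $A$ or $B$ is *allowed* if it lies inside a window and spells either a single letter or a word of $S_L$. With a variable $x_I\ge0$ for each allowed interval, the algorithm finds an optimal vertex of the linear program

$$
\begin{aligned}
\text{maximize}\quad&\sum_{I\text{ in }A}(|I|-1)\,x_I\\
\text{subject to}\quad&\sum_{I\ni i}x_I=1&&(i\text{ a position of }A\text{ or }B),\\
&\sum_{I\text{ in }A\text{ spelling }w}x_I=\sum_{I\text{ in }B\text{ spelling }w}x_I&&(w\in S_L).
\end{aligned}\tag{2}
$$

It discards every window that has a fractional variable. In the other windows, the intervals with $x_I=1$ are disjoint. For each $w\in S_L$, it forms as many pairs as possible from those intervals that spell $w$. The best packing over all trials is returned.

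There are $O(n^3)$ programs, each with $O(n^2)$ variables and constraints. This gives the following.

**Theorem 3.2.** *The algorithm $\mathcal{LP}$ runs in time polynomial in $n$.*

## 4 Approximation ratio analysis

### 4.1 The ratio of $\mathcal{IP}$

**Lemma 4.1.** *The optimum of (1) equals the maximum value of a packing that respects $s$.*

*Proof.* A solution of (1) gives a packing of the same value, as described in Section 3.1. Conversely, take a packing that respects $s$ and make every uncovered letter a block of its own. Each window then has a pattern. Counting these patterns gives a solution of (1) with the value of the packing. ∎

**Theorem 4.2.** *Let $0<\epsilon\le1$.*

1. *Max-Duo has a $(1+\epsilon)$-approximation running in time $O(n)+2^{\sigma^{O(1/\epsilon)}}$.*
2. *Max-Duo has a polynomial-time approximation with ratio $1+O(\log\sigma/\log\log n)$.*
3. *A number between $\mathrm{OPT}/(1+\epsilon)$ and $\mathrm{OPT}$ can be computed deterministically in one pass over $A$ and $B$, using $\sigma^{O(1/\epsilon)}\log n$ bits.*

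*Proof.* By Lemmas 2.1 and 4.1, for $W\ge4$ the ratio of $\mathcal{IP}$ is at most $1/(1-2/W)\le1+4/W$. Taking $W=\lceil4/\epsilon\rceil$ proves the first item.

For the second, take $W=\lfloor c\log\log n/\log\sigma\rfloor$. For a small constant $c$, the time in Theorem 3.1 is polynomial. If this $W$ is less than $4$, then $\log\sigma/\log\log n=\Omega(1)$ and the $4$-approximation of [BKL14] suffices.

For the third, store only the last $W$ letters, the current position, and the counts $N^X_s(u)$. After the pass, solve (1) by enumerating all vectors with entries in $\{0,\dots,n\}$. This fits in the stated space. ∎

### 4.2 The ratio of $\mathcal{LP}$

**Lemma 4.3.** *In each trial, the value of the packing is at least the optimum of (2) minus $|S_L|(W-1)$.*

*Proof.* The first family of constraints in (2) defines a product $P=\prod_jP_j$ of polytopes, one for each window. Each $P_j$ is integral, because the ones in every column of its constraint matrix are consecutive.

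Let $F=\prod_jF_j$ be the smallest face of $P$ containing the computed vertex $x$. Then $x$ lies in the relative interior of $F$. If $\dim F>|S_L|$, some line through $x$ in the affine hull of $F$ satisfies the remaining $|S_L|$ equations, so $x$ is not a vertex. Therefore at most $|S_L|$ of the faces $F_j$ have positive dimension, and at most $|S_L|$ windows are discarded.

For $w\in S_L$, let $c_w$ be the common value of the two sides of its equation. Let $\alpha_w$ and $\beta_w$ be the contributions of the discarded windows of $A$ and of $B$. The number of pairs formed for $w$ is
$$\min(c_w-\alpha_w,\ c_w-\beta_w)\ \ge\ c_w-\alpha_w-\beta_w .$$
So the loss is at most $\sum_w(|w|-1)(\alpha_w+\beta_w)$. The variables of a window form a convex combination of partitions of it, so each discarded window contributes at most $W-1$ to this sum. ∎

**Theorem 4.4.** *For every $L\ge2$, the algorithm $\mathcal{LP}$ preserves at least*
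$$\Big(1-\frac1L\Big)\mathrm{OPT}-3\sqrt{|S_L|\cdot\mathrm{OPT}}\tag{3}$$
*duos. Consequently, for $\mathrm{OPT}\ge2$, Max-Duo has a polynomial-time approximation with ratio $1+O(\log\sigma/\log\mathrm{OPT})$.*

*Proof.* We may assume $\mathrm{OPT}\ge1$, so that $S_L\ne\emptyset$. Put $W=\lceil\sqrt{\mathrm{OPT}/|S_L|}\,\rceil$. Then
$$2\,\mathrm{OPT}/W\le2\sqrt{|S_L|\,\mathrm{OPT}}\qquad\text{and}\qquad |S_L|(W-1)\le\sqrt{|S_L|\,\mathrm{OPT}} .$$
Lemmas 2.1 and 4.3 now give (3). (A value $L>n$ defines the same program as $L=n$.)

Next take $L=\lfloor\log\mathrm{OPT}/(2\log\sigma)\rfloor$. If $L<12$, the $4$-approximation suffices. Otherwise $|S_L|<2\sigma^L\le2\sqrt{\mathrm{OPT}}$, and so
$$3\sqrt{|S_L|/\mathrm{OPT}}\ \le\ 3\sqrt2\cdot\mathrm{OPT}^{-1/4}\ \le\ 3\sqrt2\cdot2^{-L/2}\ \le\ 5/L .$$
Thus (3) is at least $(1-6/L)\,\mathrm{OPT}$. ∎

For fixed $L$ and $\sigma^L=o(\mathrm{OPT})$, the bound (3) gives the ratio $L/(L-1)+o(1)$ mentioned in Section 1.

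**Corollary 4.5.** *MCSP can be solved in polynomial time within an additive error of $O(n\log\sigma/\log n)$.*

*Proof.* The additive errors for MCSP and Max-Duo coincide. Put $L=\lfloor\log n/(2\log\sigma)\rfloor$. The claim is trivial if $L<2$. Otherwise (3) bounds the error by $n/L+3\sqrt2\,n^{3/4}$. ∎

### 4.3 Binary strings

Theorem 4.4 is weakest when the optimum is small. Over two letters, such instances can be solved exactly.

A duo is *mixed* if its letters differ and *pure* otherwise. A substring is *alternating* if all its duos are mixed. A *run* is a maximal substring of equal letters. The *interior* of a substring omits its first and last letters.

**Lemma 4.6.** *There is a constant $C$ such that binary instances with $C(\mathrm{OPT}+1)^2\le n$ can be solved exactly in polynomial time.*

*Proof.* Write $K=\mathrm{OPT}$, and let $a_{xy}$ and $b_{xy}$ count the occurrences of the duo $xy$ in $A$ and in $B$. At least half of the occurrences in a string can be chosen pairwise disjoint. Hence
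$$\min(a_{xy},b_{xy})\le2K\qquad\text{for all }x,y.\tag{4}$$
Exchanging the strings if necessary, assume $a_{01}\le2K$. Then $a_{10}\le2K+1$, so $A$ has at most $4K+1$ mixed duos and at most $4K+2$ runs.

Let $x$ be a most frequent letter and $y$ the other letter. For large $C$ we have $a_{xx}\ge n/2-4K-2>2K$, so $b_{xx}\le2K$ by (4). Then $B$ has at least $n/2-2K$ runs of $x$, so $y$ occurs at least $n/2-2K-1$ times. It follows that $a_{yy}>2K$, and therefore $b_{yy}\le2K$. Thus $B$ has at most $4K$ pure duos.

Consequently $A$ contains a run of each letter of length $\Omega(n/(K+1))$, and $B$ contains an alternating substring of length $\Omega(n/(K+1))$. Call these three substrings *long*. We form a packing in two steps.

1. The maximal alternating substrings of $A$ of length at least two are disjoint, avoid the interiors of runs, and have total length at most $8K+2$. Pair them with disjoint substrings in the interior of the long substring of $B$, skipping at most one letter before each.
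2. The runs of $B$ of length at least two are disjoint, avoid the interiors of alternating substrings, and have total length at most $8K$. Pair them with disjoint substrings in the interiors of the long runs of $A$.

For large $C$ there is room for both steps. The value of this packing is the number of mixed duos of $A$ plus the number of pure duos of $B$. No packing has a larger value. ∎

To use the lemma without knowing $\mathrm{OPT}$, attempt its construction for both orders of the strings, run the algorithm of Theorem 4.4, and return the best result. If the lemma does not apply, then $\mathrm{OPT}+1=\Omega(\sqrt n)$. This proves the following theorem.

**Theorem 4.7.** *Binary Max-Duo has a polynomial-time approximation with ratio $1+O(1/\log n)$.*

## 5 Lower bounds

We first build hard instances over a large alphabet and then encode them over a small one. We write $\alpha(G)$ for the independence number of a graph $G$.

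### 5.1 Instances over a large alphabet

Two lists of words $\mathcal A,\mathcal B$ form a *duo system* if

- they contain the same duos,
- each of these duos occurs exactly once in each list, and
- no word of length three occurs as a substring in both lists.

The *conflict graph* has the duos as vertices. Two duos are adjacent if they are consecutive in a word of either list.

**Lemma 5.1.** *A duo system with conflict graph $H$ yields a Max-Duo instance, of length linear in the total length of the lists, with $\mathrm{OPT}=\alpha(H)$.*

*Proof.* Let $\star$ and $\diamond$ be new letters. To form $A$, write each word of $\mathcal A$ followed by $\star$. Then write each letter occurrence of $\mathcal B$, in sorted order, each followed by $\star$. Form $B$ symmetrically, using $\diamond$. Finally, append a run of $\diamond$'s to $A$ and a run of $\star$'s to $B$ so that the letter counts agree.

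With $y$ denoting an old letter, the duos of $A$ containing a new letter have the forms $y\star$, $\star y$, $\star\diamond$ and $\diamond\diamond$. Those of $B$ have the forms $y\diamond$, $\diamond y$, $\diamond\star$ and $\star\star$. None is common to both strings.

So the common substrings of length at least two are exactly the duos of the system, each occurring once in each string. A set of them forms a packing exactly when it is independent in $H$. ∎

We use the gap form of the APX-hardness of independent set in cubic graphs [AK00, ALM98]. It states that, for some $\gamma_0>0$, it is NP-hard to distinguish $\alpha(G)\ge\kappa$ from $\alpha(G)\le\kappa-\gamma_0|V|$, given a cubic graph $G=(V,E)$ and an integer $\kappa$.

The next lemma is essentially known [GKZ05, BKL14]. We include a proof because we need a gap that is linear in the length of the strings.

**Lemma 5.2.** *For some $\gamma>0$, given an instance of length $m$ and an integer $\kappa\le m$, it is NP-hard to distinguish $\mathrm{OPT}\ge\kappa$ from $\mathrm{OPT}\le\kappa-\gamma m$.*

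*Proof.* Orient the cubic graph $G$ so that all in-degrees and out-degrees are at most two. Such an orientation comes from an Euler tour, after adding a vertex adjacent to all the others.

For each vertex $v$, create the duo $p_vq_v$. For each arc $e=(u,v)$, create the duos $q_ur_e$, $r_es_e$, $s_et_e$ and $t_ep_v$. In the chain
$$p_uq_u,\quad q_ur_e,\quad r_es_e,\quad s_et_e,\quad t_ep_v,\quad p_vq_v,$$
each two consecutive duos overlap in a letter. Assign the overlaps at $r_e$ and $t_e$ to $\mathcal A$, and the overlap at $s_e$ to $\mathcal B$. At each letter $q_u$ or $p_v$ there are at most two overlaps, which we assign to different lists.

Within a list, each duo now has at most one predecessor and one successor. There is no cycle, since every chain has overlaps in both lists. Gluing the duos along the assigned overlaps therefore gives two lists of words, and they form a duo system.

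Its conflict graph is $G$ with every edge subdivided four times, which has independence number $\alpha(G)+2|E|$. Lemma 5.1 gives an instance of length $O(|V|)$ with this optimum. ∎

### 5.2 Encoding over a small alphabet

**Lemma 5.3.** *Let $(A,B)$ be an instance of length $m$. Let $q\ge2$ and $t\ge1$ satisfy $q^t\ge m$, and put $\ell=8t+7$. One can replace each letter by a word of length $\ell$ over $\{0,\dots,q-1\}$ so that the resulting strings $A',B'$ do not contain the duo $11$ and*
$$\mathrm{OPT}(A',B')=\mathrm{OPT}(A,B)+(\ell-1)m .$$

*Proof.* Give each letter $a$ a distinct sequence of digits $d_1,\dots,d_t\in\{0,\dots,q-1\}$, and define
$$c(a)=(1\,0\,d_1\,0)(1\,0\,d_2\,0)\cdots(1\,0\,d_t\,0),\qquad h(a)=0\,0\;c(a)\;\underline{1}\,0\;c(a)\;1\,0\,0 .$$
Replace each $a$ by $h(a)$. The underlined letter is the *center* of $h(a)$. The encoded strings contain no $11$. They contain $0000$ exactly at the boundaries between codewords, with two zeros on either side of the boundary.

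The claimed equality says that the minimum number of unpreserved duos is the same in both instances. Encoding a common partition of $(A,B)$ keeps its number of blocks, which gives one inequality.

For the other, take a packing of $(A',B')$ that leaves $b$ duos of $A'$ unpreserved. A *bridge* is the substring from one center to the next, inclusive. The string $A'$ has $m-1$ bridges, and no two share a duo. So at least $m-1-b$ of them lie entirely inside substrings of the packing.

Such a bridge spells
$$\underline1\,0\;c(a)\;1\,0\,0\,0\,0\;c(a')\;\underline1$$
for consecutive letters $a,a'$ of $A$. Its image in $B'$ contains $0000$ at the same place, so the image is a bridge of $B'$ for the same letters $a,a'$.

The images of these bridges define a letter-preserving partial injection from the positions of $A$ to those of $B$, through the corresponding centers. It preserves one duo for each such bridge. Hence some packing of $(A,B)$ leaves at most $b$ duos unpreserved. ∎

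When Lemma 5.3 is applied to the instances of Lemma 5.2, the additive gap remains $\gamma m$ and the optimum is at most $\ell m$. The two cases then differ by a factor of at least
$$1+\gamma/\ell.\tag{5}$$
We take $t=\lceil\log_q m\rceil$, so that $\ell=O(1+\log m/\log q)$. Composing with a reduction from 3-SAT on $v$ variables, we may assume $m\le v^{a}$ for an absolute constant $a$.

**Theorem 5.4.** *There is an absolute constant $c>0$ such that the following hold for every fixed $\sigma\ge2$.*

1. *It is NP-hard to approximate Max-Duo within $1+c\log\sigma/\log n$, even when $\mathrm{OPT}\ge n/2$.*
2. *It is NP-hard to solve MCSP within an additive error of $c\,n\log\sigma/\log n$.*
3. *Under ETH, Max-Duo has no approximation scheme running in time $2^{\sigma^{c/\epsilon}}n^{O(1)}$.*

*Proof.* Encode with $q=\sigma$, assuming $m\ge\sigma$. Then $n=\ell m$, $\mathrm{OPT}\ge(\ell-1)m\ge n/2$, and $\ell=O(\log m/\log\sigma)$. The first item follows from (5). The second follows because the additive gap is $\gamma n/\ell$.

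For the third, run the scheme with $\epsilon=\gamma/(2\ell)$. By (5), this decides the formula. Since $\sigma^{c/\epsilon}=m^{O(c)}\le\sqrt v$ for small $c$, it takes time $2^{O(\sqrt v)}$, contradicting ETH. ∎

In particular, the ratio in Theorem 4.7 is optimal up to the constant in its $O(\cdot)$ term.

### 5.3 Three or more letters

A third letter allows us to lengthen an instance without changing its optimum by more than two.

**Lemma 5.5.** *Let $A',B'$ be as in Lemma 5.3, and let $\#$ be a new letter. For $k\ge1$ and $e\in\{0,1\}$, put*
$$A''=A'\,\#^{k+e}\,1^k,\qquad B''=B'\,(\#1)^k\,\#^e .$$
*Then $\mathrm{OPT}(A',B')\le\mathrm{OPT}(A'',B'')\le\mathrm{OPT}(A',B')+2$.*

*Proof.* The first inequality is immediate. For the second, neither $\#\#$ nor $11$ occurs in $B''$. So the only duos of $A''$ outside $A'$ that can be preserved are its single $0\#$ and its single $\#1$. Every other preserved duo lies in $A'$. Its image lies in $B'$, because every duo of $B''$ outside $B'$ contains $\#$. ∎

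**Theorem 5.6.** *There is an absolute constant $c>0$ with the following property. Let $\sigma(n)$ be computable in time polynomial in $n$, with $3\le\sigma(n)\le\log n$ for large $n$. Under ETH, no polynomial-time algorithm approximates Max-Duo over $\sigma(n)$ letters within $1+c\log\sigma(n)/\log\log n$.*

*Proof.* Given a formula on $v$ variables, build the instance of Lemma 5.2, of length $m\le v^a$. We may assume that $v$ is large and $m\ge4/\gamma$.

Put $n=2^{\lceil\sqrt v\rceil}$ and $\sigma=\sigma(n)$, and encode with $q=\sigma-1$. Since $\log m=O(\log\log n)$ and $\sigma\le\log n$, we have $\ell=O(\log\log n/\log\sigma)$. Pad the instance to length exactly $n$ by Lemma 5.5.

The additive gap is at least $\gamma m-2\ge\gamma m/2$. So the two cases differ by a factor of at least $1+\gamma/(2\ell)$, which exceeds the stated ratio for small $c$. An algorithm with that ratio would decide the formula in time $n^{O(1)}=2^{O(\sqrt v)}$. ∎

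Thus the second item of Theorem 4.2 is tight throughout the range $3\le\sigma\le\log n$.

### 5.4 Streaming algorithms

In the *Boolean hidden matching* problem, $N$ is a multiple of four. Alice holds $x\in\{0,1\}^N$. Bob holds a perfect matching $M$ on $\{1,\dots,N\}$ and a bit $w_{ij}=w_{ji}$ for each edge $\{i,j\}\in M$. They are promised that $x_i\oplus x_j\oplus w_{ij}$ has the same value on all edges, and Bob must find this value. Any one-way protocol that succeeds with probability $2/3$ sends $\Omega(\sqrt N)$ bits [GKK08, VY11].

**Theorem 5.7.** *For every $\sigma\ge2$ and every sufficiently small $\epsilon>0$, a randomized algorithm that reads $A$ and then $B$ once, and with probability $2/3$ outputs a number between $\mathrm{OPT}/(1+\epsilon)$ and $\mathrm{OPT}$, needs $\sigma^{\Omega(1/\epsilon)}$ bits of memory.*

*Proof.* Use two shared letters $y,z$, and letters $p_{i,b},q_{i,b},r_{i,b},s_{i,b},u_{i,b}$ for $1\le i\le N$ and $b\in\{0,1\}$. For every $i$ and $b$, writing $b'=b\oplus x_i$, Alice puts into $\mathcal A$ the words
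$$z\,q_{i,b}\,y\,p_{i,b'}\qquad\text{and}\qquad s_{i,b}\,y\,u_{i,b'}\,r_{i,b'}\,z .$$
Each duo of $\mathcal A$ occurs once, and the set of these duos does not depend on $x$.

For every ordered pair $(i,j)$ with $\{i,j\}\in M$ and every $b$, Bob puts into $\mathcal B$ the words
$$r_{j,b}\,z\,q_{i,b}\qquad\text{and}\qquad s_{j,b}\,y\,p_{i,b\oplus w_{ij}} .$$
He adds every remaining duo of $\mathcal A$ as a word of length two. The two lists form a duo system.

Every vertex of the conflict graph has degree two. Starting from $zq_{i,b}$, we can walk through the three duos of a word of the first kind for $i$. We then pass through the four duos of a word of the second kind for $j$, and arrive at $zq_{i,b\oplus x_i\oplus w_{ij}\oplus x_j}$.

So each ordered pair contributes two $7$-cycles if the promised value is $0$, and one $14$-cycle if it is $1$. The independence number is $6N$ in the first case and $7N$ in the second.

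The number of words and the multiset of letters in each list do not depend on the inputs. Hence Alice can build $A$ and Bob can build $B$ as in Lemma 5.1, without communication. These strings have length $m=\Theta(N)$.

Let $t=\lfloor c/\epsilon\rfloor$ for a small constant $c$, and take $N$ as large as possible subject to $m\le\sigma^t$. Both players apply Lemma 5.3 with $q=\sigma$. The two cases then differ by a factor of at least $1+N/(m(8t+7))>1+\epsilon$.

Alice runs the streaming algorithm on her string and sends its memory to Bob, who finishes the run and learns the promised value. The memory therefore has $\Omega(\sqrt N)=\sigma^{\Omega(1/\epsilon)}$ bits. ∎

## 6 Conclusions

Over every fixed alphabet, Max-Duo admits a linear-time approximation scheme. Under standard assumptions, its best polynomial-time ratio is $1+\Theta(1/\log n)$ for two letters and $1+\Theta(\log\sigma/\log\log n)$ for $3\le\sigma\le\log n$ letters. The dependence on $\epsilon$ is doubly exponential for running time and singly exponential for one-pass space, and both have matching lower bounds.

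The exact approximation threshold for unrestricted alphabets remains open. For MCSP, Corollary 4.5 gives the ratio $1+o(1)$ only when the optimal number of blocks is $\omega(n\log\sigma/\log n)$. Some such restriction is unavoidable, since Lemma 5.3 shows that every MCSP instance can be made binary without changing its optimum.
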